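\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of the area estimate for perturbed Siegel disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buff and Ch\'eritat showed that certain perturbations of a quadratic Siegel disk
keep, in the limit, at least half of the area of each of its open subsets.
Qiao and Qu removed the growth condition that this result placed on the rotation numbers.
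We give a short proof of the unrestricted theorem. It treats all growth rates at once,
and needs only an estimate for a single iterate and a Fatou coordinate on a convex sector.
\end{abstract}

\maketitle

\section{Introduction}
For $\beta\in\C$ write
$$P_\beta(z)=e^{2\pi i\beta}z+z^2 .$$
Fix two Brjuno numbers $\alpha=[0;a_1,a_2,\cdots]$ and $\theta=[0;t_1,t_2,\cdots]$,
and put $p_n/q_n=[0;a_1,\cdots,a_n]$. A sequence $\{A_n\}$ of positive integers
determines the Brjuno numbers
$$\alpha_n:=[0;a_1,\cdots,a_n,A_n,t_1,t_2,\cdots].$$
By Brjuno's theorem \cite{Br}, the fixed point $0$ lies in Siegel disks
$\Delta_\alpha$ of $P_\alpha$ and $\Delta_{\alpha_n}$ of $P_{\alpha_n}$.
We write $\Delta'_n$ for the Siegel disk of $P_{\alpha_n}|_{\Delta_\alpha}$, that is, the largest
domain in $\Delta_\alpha$ containing $0$ on which $P_{\alpha_n}$ is conjugate to a rotation.
We also write $\dens_U(X):=\area(U\cap X)/\area(U)$.
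The construction of quadratic Julia sets of positive area in \cite{BC12} relies on the following estimate.

\begin{theorem}[Buff and Ch\'eritat]\label{TBC}
If $\limsup_{n\to\infty}(\log A_n)^{1/q_n}\le1$, then
$\liminf_{n\to\infty}\dens_U(\Delta'_n)\ge1/2$ for every nonempty open set $U\subset\Delta_\alpha$.
\end{theorem}

Buff and Ch\'eritat expected the hypothesis on $A_n$ to be superfluous, and this was confirmed in \cite{QQ}.
Our purpose is to give a simpler proof of that result.

\begin{theorem}[Qiao and Qu]\label{TM}
For every sequence $\{A_n\}$ of positive integers and every nonempty open set $U\subset\Delta_\alpha$,
$$\liminf_{n\to\infty}\dens_U(\Delta'_n)\ge\frac12 .$$
\end{theorem}

The proof in \cite{QQ} distinguishes cases according to the limit of $A_n^{1/q_n}$, and treats one of them
by the results of \cite{ABC}. In the other it uses the estimates of \cite{BC12} for the $q_n$-th and
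$q_{n-1}$-th iterates, which rest on a theorem of Jellouli. It then bounds the drift of long orbits by
an integral, extends a Fatou coordinate along these orbits, and estimates the modulus of an annulus.
Two observations allow us to omit all of these steps.
\begin{itemize}
\item In the coordinate given by parabolic explosion, a sharp estimate for \emph{one} iterate
can be read off from the formula for $P_\beta$ (Lemma \ref{Lstep}). Averaging it over the
$q_n$-th roots of unity gives all that we need about higher iterates.
\item To obtain the constant $1/2$ it suffices to control $q_n$ circular sectors whose total angle
is slightly less than $\pi$. After lifting, the orbits involved fit in one \emph{convex} sector,
whatever the size of $A_n$. On this sector the Fatou coordinate is almost a translation, by Koebe's theorem.
\end{itemize}

The framework comes from the earlier proofs. The explosion coordinate, the vector field $\xi$,
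its straightening and the commuting pair $(F,G)$ are those of \cite{BC12}.
The idea of using a Fatou coordinate that passes between the singularities of the straightening
is from \cite{QQ}. The quasiconformal construction of such coordinates is that of
Yoccoz \cite{Yoc95} and Shishikura \cite{Shi98}; we include it for completeness.
Besides Brjuno's theorem and classical function theory we quote two results, both of which are also
used in \cite{BC12} and \cite{QQ}: parabolic explosion (Theorem \ref{Texp}) and
Yoccoz's uniform form of Brjuno's theorem (Theorem \ref{TY}).

\section{Reduction by parabolic explosion}
In this section we reduce Theorem \ref{TM} to Proposition \ref{P} below.
Let $\D_r:=\{|z|<r\}$, $\D:=\D_1$ and $\zeta_n:=e^{2\pi ip_n/q_n}$.
Let $\phi_\alpha:\D_{r_\alpha}\to\Delta_\alpha$ be the conformal isomorphism with
$\phi_\alpha(0)=0$ and $\phi_\alpha'(0)=1$. The next result is due to Ch\'eritat \cite{Che};
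see \cite[Propositions 4 and 5]{BC12}.

\begin{theorem}\label{Texp}
There are holomorphic maps $\chi_n:\{|z|<q_n^{-3/q_n}\}\to\C$ with $\chi_n(0)=0$ and
\begin{equation}\label{Eexp}
P_{p_n/q_n+z^{q_n}}(\chi_n(z))=\chi_n(\zeta_nz),
\end{equation}
such that $|\chi_n'(0)|\to r_\alpha$ and $\chi_n(z/\chi_n'(0))\to\phi_\alpha(z)$ locally uniformly on $\D_{r_\alpha}$.
\end{theorem}

It is enough to show that every subsequence has a further subsequence satisfying the inequality
in Theorem \ref{TM}. We may therefore assume that $n$ has constant parity and that $\chi_n$ converges
locally uniformly to a conformal isomorphism $\chi:\D\to\Delta_\alpha$.
Then $\chi_n$ is univalent on a disk whose radius tends to $1$, and $\chi_n^{-1}$ will denote the inverse of
this restriction. Set $f_n:=\chi_n^{-1}\circ P_{\alpha_n}\circ\chi_n$.
The usual identities for continued fractions give $p_nq_{n-1}\equiv(-1)^{n-1}\pmod{q_n}$ and
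$$\epsilon_n:=\alpha_n-\frac{p_n}{q_n}=\frac{(-1)^n}{q_n^2T_n},\qquad
T_n:=A_n+\theta+\frac{q_{n-1}}{q_n}>1 .$$
Unless we say that $n$ is fixed, $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ and are uniform
on the set under consideration.

\begin{lemma}\label{Lstep}
On each compact subset of $\D$, the map $f_n$ is defined for large $n$ and
$$f_n(z)=\zeta_nz+O\bigl(|z|\,|\epsilon_n-z^{q_n}|\bigr).$$
\end{lemma}
\begin{proof}
By \eqref{Eexp} and the formula for $P_\beta$,
$$P_{\alpha_n}(\chi_n(z))-\chi_n(\zeta_nz)
=\zeta_n\bigl(e^{2\pi i\epsilon_n}-e^{2\pi iz^{q_n}}\bigr)\chi_n(z)
=O\bigl(|z|\,|\epsilon_n-z^{q_n}|\bigr),$$
which tends to $0$. Since $\chi_n\to\chi$, the maps $\chi_n^{-1}$ are defined and uniformly Lipschitz
on a disk of fixed radius about $\chi_n(\zeta_nz)$. Applying $\chi_n^{-1}$ gives the lemma.
\end{proof}

For $\rho,\delta\in(0,1)$ let
$$Y_n:=\bigl\{z\in\D_\rho:\ (-1)^n\re(z^{q_n})<-\delta|z|^{q_n}\bigr\}.$$
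This is a union of $q_n$ congruent, equally spaced open sectors with vertex $0$.
They fill the proportion $\kappa:=\frac1\pi\arccos\delta$ of $\D_\rho$.

\begin{proposition}\label{P}
Let $\rho,\delta\in(0,1)$ and $r:=\rho^{1/200}$. For large $n$, the $f_n$-orbit of every point of $Y_n$ stays in $\D_r$.
\end{proposition}

We prove this in Section \ref{S3}. Let us first deduce Theorem \ref{TM} from it.

Consider the interior of the set of points whose $P_{\alpha_n}$-orbit stays in $\Delta_\alpha$.
It contains $0$, because $\alpha_n$ is a Brjuno number. Its component $D_n$ containing $0$ is
forward invariant and, by Montel's theorem, lies in $\Delta_{\alpha_n}$.
In the linearizing coordinate, $D_n$ is a domain containing $0$ that an irrational rotation maps into itself,
so it is a round disk. Hence $D_n\subset\Delta'_n$.

For large $n$ we have $\chi_n(\D_r)\subset\Delta_\alpha$. Each component of $\chi_n(Y_n)$ is open and has
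$0$ in its closure, so Proposition \ref{P} gives $\chi_n(Y_n)\subset D_n\subset\Delta'_n$.
Let $\varphi:\C\to[0,1]$ be continuous with compact support in $U$.
The functions $(\varphi\circ\chi_n)|\chi_n'|^2$ converge uniformly on $\overline{\D_\rho}$, and the sectors
of $Y_n$ equidistribute as $q_n\to\infty$. Therefore
$$\area(U\cap\Delta'_n)\ge\int_{Y_n}(\varphi\circ\chi_n)|\chi_n'|^2
\longrightarrow\kappa\int_{\D_\rho}(\varphi\circ\chi)|\chi'|^2=\kappa\int_{\chi(\D_\rho)}\varphi .$$
Letting $\rho\to1$, $\delta\to0$ and $\varphi\uparrow\mathbf 1_U$ proves Theorem \ref{TM}.

\section{Proof of Proposition \ref{P}}\label{S3}
We take $n$ large, drop it from the notation, and write $q'$ for $q_{n-1}$.
For even $n$ we have
\begin{equation}\label{Edata}
\begin{gathered}
f(z)=\zeta z+O(|z|\,|\epsilon-z^q|)\ \text{ on compact subsets of }\D,\qquad f'(0)=\zeta e^{2\pi i\epsilon},\\
\zeta^q=1,\qquad \zeta^{q'}=e^{-2\pi i/q},\qquad \epsilon=\frac1{q^2T},\qquad T=A+\theta+\frac{q'}q,
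\end{gathered}
\end{equation}
and $Y=\{z\in\D_\rho:\re(z^q)<-\delta|z|^q\}$. We will use nothing else about $f$.
For odd $n$, conjugation by the reflection $z\mapsto e^{i\pi/q}\bar z$ replaces $\zeta$ by $\bar\zeta$ and
$\epsilon$ by $|\epsilon|$, and leads to the same formulas for $f$ and $Y$. So we may assume \eqref{Edata}.

The four subsections below lift $f^{\circ q}$ and $f^{\circ q'}$ to a sector, straighten the first lift,
iterate the second, and locate $Y$ in the sector.

\subsection{Lifting the dynamics to a convex sector}
Set
$$m:=\frac\delta2,\qquad \sigma:=\epsilon r^{-q},\qquad R:=2T\log(1+\sigma).$$
Since $T>1$, Bernoulli's inequality gives $R\ge2\log(1+q^{-2}r^{-q})$. Thus $R\to\infty$, whatever $A$ is.
For $a\ge0$ define the convex sectors
$$V_a:=\{x+iy:y>a+m|x|\},\qquad Q_a:=\{x+iy:y>a+m\max(x,-x-T)\}.$$
The sector $Q_a$ is a translate of $V_0$ that contains both $V_a$ and $V_a-T$.
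The distance from $Q_{a+R}$ to $\partial Q_a$, and from $V_{a+R}$ to $\partial V_a$, exceeds $R/2$.

Since $Q_0$ does not meet $T\mathbb Z$, the function
$$\psi(Z):=\Bigl(\frac{\epsilon}{1-e^{-2\pi iZ/T}}\Bigr)^{1/q}$$
has $q$ holomorphic branches on $Q_0$. We let $\psi$ be any one of them; all estimates below hold for all branches at once.
Differentiation gives
$$\psi'=\xi\circ\psi,\qquad\text{where}\quad \xi(z):=2\pi iqz(\epsilon-z^q).$$
As $q\epsilon<1/q$, both $\xi$ and $\xi'$ are $o(1)$ on compact subsets of $\D$.
In the upper half-plane, $\psi(Z)$ is a constant multiple of $e^{2\pi iZ/(qT)}(1-e^{2\pi iZ/T})^{-1/q}$.
Hence $\psi(Z)\to0$ as $\im Z\to+\infty$, and
\begin{equation}\label{Eper}
\psi(Z-T)=e^{-2\pi i/q}\psi(Z)=\zeta^{q'}\psi(Z)\qquad(Z\in V_0).
\end{equation}

\begin{lemma}\label{Lpsi}
We have $|\psi|<r$ on $Q_R$.
\end{lemma}
\begin{proof}
Let $Z=x+iy\in Q_R$ and $E:=e^{-2\pi iZ/T}$. We must show that $|1-E|>\sigma$.
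If $y>R/2$, then $|E|>(1+\sigma)^{2\pi}>1+\sigma$, which suffices.
If $y\le R/2$, the definition of $Q_R$ gives $R/2<-x<T-R/2$. In particular $R<T$, so $\sigma<1$,
and then $R\ge T\sigma$. Thus $E$ lies on a ray whose angle $\vartheta\in[0,\pi]$ with the positive real axis
exceeds $\pi R/T\ge\pi\sigma$. The distance from $1$ to this ray is at least $\min(1,2\vartheta/\pi)>\sigma$.
\end{proof}

\begin{lemma}\label{LFG}
There are holomorphic maps $F,G:Q_{2R}\to\C$ with the following properties.
\begin{itemize}
\item[(a)] For $Z\in Q_{2R}$, we have $f^{\circ k}(\psi(Z))\in\D_r$ for $0\le k\le q$, and $\psi(F(Z))=f^{\circ q}(\psi(Z))$.
\item[(b)] On $V_{3R}$, we have $\psi\circ G=f^{\circ q'}\circ\psi$ and $F\circ G=G\circ F$.
\item[(c)] On $Q_{2R}$, we have $F(Z)=Z+1+o(1)$ and $G(Z)=Z-T+O(1)$.
On $\overline{Q_{3R}}$, both $F'$ and $G'$ are $1+o(1)$.
\item[(d)] For fixed $n$, $F(Z)-Z\to1$ and $G(Z)-Z\to-(A+\theta)$ as $\im Z\to+\infty$.
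\end{itemize}
\end{lemma}
\begin{proof}
Work on a disk $\D_{r'}$ with $r<r'<1$. By \eqref{Edata}, $h(z):=\zeta^{-1}f(z)-z$ is $O(|\xi(z)|/q)$.
Since $\xi'=o(1)$, we get $\xi(w)=\xi(z)(1+o(1))$ for $w$ on the segment $[z,z+h(z)]$. So the integral along this segment,
$$\tau(z):=q\int_z^{z+h(z)}\frac{dw}{\xi(w)},$$
is holomorphic and $O(1)$ off the zeros of $\xi$, and it extends holomorphically across them.
Near $0$ we have $\xi(w)\sim2\pi iq\epsilon w$ and $(z+h(z))/z\to e^{2\pi i\epsilon}$. Hence $\tau(0)=1$.

If $Z\in Q_R$ and $z=\psi(Z)$, then
\begin{equation}\label{Eflow}
f(z)=\zeta\,\psi\bigl(Z+\tau(z)/q\bigr).
\end{equation}
Indeed, $\gamma(s):=z+sh(z)$ and $s\mapsto\psi\bigl(Z+\int_z^{\gamma(s)}dw/\xi(w)\bigr)$ both solve the equation
$\dot v=h(z)\xi(v)/\xi(\gamma(s))$ on $[0,1]$ with $v(0)=z$.

Now let $Z\in Q_{2R}$, $z=\psi(Z)$, and put
$$z_k:=f^{\circ k}(z),\qquad Z_k:=Z+\frac1q\sum_{j=0}^{k-1}\tau(z_j).$$
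We claim that for $0\le k\le q$,
\begin{equation}\label{Eind}
|Z_k-Z|\le\sup_{\D_r}|\tau|=O(1),\qquad Z_k\in Q_R,\qquad z_k=\zeta^k\psi(Z_k)\in\D_r.
\end{equation}
This follows by induction on $k$. The first assertion holds because $z_0,\dots,z_{k-1}\in\D_r$, and it implies the second
because $R\to\infty$. The third follows from \eqref{Eflow}, applied to the branch $\zeta^{k-1}\psi$ at $Z_{k-1}$,
and from Lemma \ref{Lpsi}.

Define $F(Z):=Z_q$ and $G(Z):=Z_{q'}-T$. Then (a) is contained in \eqref{Eind}, and the first identity in (b)
follows from \eqref{Eind} and \eqref{Eper}. On $V_{3R}$, both $F\circ G$ and $G\circ F$ equal
$Z-T+\frac1q\sum_{j<q+q'}\tau(z_j)$, which gives the second. Part (d) follows from $\tau(0)=1$ and $T-q'/q=A+\theta$.

For (c), note that $\psi'=\xi\circ\psi=o(1)$ on $Q_R$, so $z_j=\zeta^jz+o(1)$ by \eqref{Eind}.
Write $\tau(z)=\sum b_kz^k$. Cauchy's estimates give $b_k=O(r'^{-k})$, and $\tau'=O(1)$ on $\D_r$.
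Since $\zeta$ is a primitive $q$-th root of unity,
$$F(Z)-Z=\frac1q\sum_{j=0}^{q-1}\tau(\zeta^jz)+o(1)=\sum_{k\ge0}b_{kq}z^{kq}+o(1)=1+o(1).$$
The bound on $G$ is part of \eqref{Eind}. The bounds on $F'$ and $G'$ follow from Cauchy's estimates on disks of radius $R/2$.
\end{proof}

\subsection{The Fatou coordinate on the sector}
Write $Q:=Q_{3R}$.

\begin{lemma}\label{LPhi}
There is a univalent map $\Phi:Q\to\C$ with the following properties.
\begin{itemize}
\item[(a)] Let $Z,Z'\in Q$ and let $k\ge0$ be an integer. Then $\Phi(Z')=\Phi(Z)+k$ if and only if
$Z,F(Z),\dots,F^{\circ k}(Z)$ all lie in $Q$ and $F^{\circ k}(Z)=Z'$.
\item[(b)] $\Phi'=1+o(1)$ on $Q_{4R}$. For fixed $n$, $\Phi'(Z)\to1$ as $\dist(Z,\partial Q)\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
For the construction, translate $Q$ so that $Q=\{y+mx>0\}\cap\{y-mx>0\}$.
By Lemma \ref{LFG}(c), $u(Z):=F(Z)-Z-1$ satisfies $|u|,|u'|\le m/10$ on the convex set $\overline Q$.
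Extend $u|_{\overline Q}$ to $\C$ by composing it with the nearest-point projection onto $\overline Q$.
The extension is bounded by $m/10$ and is $(m/10)$-Lipschitz. In this proof, $F$ denotes the resulting
bi-Lipschitz homeomorphism $Z\mapsto Z+1+u(Z)$ of $\C$. It increases $x$ by at least $9/10$, it increases $y+mx$,
and it decreases $y-mx$. In particular, each $F$-orbit visits $Q$ during a single interval of times.

The closed strip $S$ between $i\R$ and $F(i\R)$ is a fundamental domain for $F$. The map
$$L(x+iy):=x+iy+x\,u(iy)$$
differs from the identity by a $\frac15$-Lipschitz map on $\{0\le x\le1\}$, and sends this strip homeomorphically onto $S$.
The rule $L(Z+1)=F(L(Z))$ extends it to a locally quasiconformal homeomorphism of $\C$.
Take the Beltrami coefficient of $L$ on $\{0<x<1\}$ and extend it with period $1$.
The measurable Riemann mapping theorem gives a quasiconformal homeomorphism $K$ of $\C$ with this coefficient, fixing $0$ and $1$.
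It conjugates $Z\mapsto Z+1$ to a conformal automorphism of $\C$ without fixed points, so $K(Z+1)=K(Z)+1$.
Thus $\Phi:=K\circ L^{-1}$ is a locally quasiconformal homeomorphism of $\C$, conformal in the interior of $S$, with
$\Phi\circ F=\Phi+1$. This proves (a).

A point of $Q$ to the left of $S$ reaches $S$ in forward time, and until it arrives it satisfies $x<0$ and $y+mx>0$.
A point of $Q$ to the right of $S$ reaches $S$ in backward time, through points with $x\ge0$ and $y-mx>0$.
All these points lie in $Q$, where $F$ is conformal. Hence $\Phi$ is conformal on $Q$ off the curves $F^{\circ k}(i\R)$,
which have zero area. By Weyl's lemma it is conformal on $Q$.

Finally, let $Z\in Q$ with $d:=\dist(Z,\partial Q)\ge4$. Koebe's distortion theorem gives, with an absolute constant,
$$1=\Phi(F(Z))-\Phi(Z)=\Phi'(Z)\,(F(Z)-Z)\,\bigl(1+O(1/d)\bigr).$$
Together with Lemma \ref{LFG}(c),(d), this proves (b).
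\end{proof}

We normalize $\Phi$ by $\Phi(6iR)=0$. Since $Q_{4R}$ is convex, Lemma \ref{LPhi}(b) gives
\begin{equation}\label{EPhi}
\Phi(Z)=(Z-6iR)(1+o(1))\qquad(Z\in Q_{4R}).
\end{equation}

\subsection{Renormalizing and iterating the pair $(F,G)$}
We use the following theorem of Yoccoz \cite[p.~21]{Yoc95}.

\begin{theorem}\label{TY}
For each Brjuno number $\theta$ there is a constant $c>0$ with the following property. If $g:\D\to\C$ is univalent,
$g(0)=0$ and $g'(0)=e^{-2\pi i\theta}$, then the $g$-orbit of every point of modulus less than $e^{-2\pi c}$ stays in $\D$.
\end{theorem}

\begin{lemma}\label{Lorb}
If $Z\in Q$ and $\im\Phi(Z)>c$, then the $f$-orbit of $\psi(Z)$ stays in $\D_r$.
\end{lemma}
\begin{proof}
Let $\HH$ be the upper half-plane and $\Pi:=\{W\in\HH:|\re W|<2\}$.
For $W\in\Pi$, the point $6iR+W$ is at distance greater than $(R+\im W)/2$ from the complement of $V_{5R}$.
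By \eqref{EPhi} and Rouch\'e's theorem, $\Phi$ takes the value $W$ within distance $(R+\im W)/4$ of this point. Hence
\begin{equation}\label{Einv}
\Phi^{-1}(W)\in V_{5R},\qquad\dist(\Phi^{-1}(W),\partial Q)\ge\tfrac14\im W\qquad(W\in\Pi).
\end{equation}
Also $G(V_{5R})\subset V_{4R}-T\subset Q_{4R}$. So
$$H:=\Phi\circ G\circ\Phi^{-1}$$
is defined on $\Pi$, and $H'=1+o(1)$ by Lemmas \ref{LFG}(c) and \ref{LPhi}(b).
Since $F$ and $G$ commute, $H(W+1)=H(W)+1$ whenever $W,W+1\in\Pi$.
This relation extends $H$ holomorphically to $\HH$, with $|H'-1|\le1/2$. In particular $H$ is injective.

Fix $n$ and let $W\to\infty$ in $\Pi$, with $Z=\Phi^{-1}(W)$. By \eqref{Einv} and Lemmas \ref{LFG}(d) and \ref{LPhi}(b),
$$H(W)-W=\int_Z^{G(Z)}\Phi'\longrightarrow-(A+\theta).$$
This has two consequences. First, $g(e^{2\pi iW}):=e^{2\pi iH(W)}$ and $g(0):=0$ define a univalent map on $\D$ with
$g'(0)=e^{-2\pi i\theta}$. By Theorem \ref{TY}, the set $\Sigma$ of points whose $H$-orbit stays in $\HH$ contains $\{\im W>c\}$.
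Second, the periodic function $H(W)-W$ has mean $-(A+\theta)<-1$ on every horizontal segment of length $1$.
Its derivative is bounded by $1/2$, so $\re H(W)<\re W$ on $\HH$.

We have $\Sigma+1=\Sigma$ and $H(\Sigma)\subset\Sigma$. Let
$$\Sigma_0:=\{W\in\Sigma:0\le\re W<1\}\subset\Pi,\qquad X:=\Phi^{-1}(\Sigma_0)\subset V_{5R}.$$
If $Z\in X$, then $\Phi(G(Z))=H(\Phi(Z))$ lies in $\Sigma$ and has real part less than $1$.
So $\Phi(G(Z))+k\in\Sigma_0$ for some integer $k\ge0$. By Lemma \ref{LPhi}(a), the $F$-orbit of $G(Z)$ reaches $X$
in $k$ steps without leaving $Q$. By Lemma \ref{LFG}(a),(b), the $f$-orbit of $\psi(Z)$ then returns to $\psi(X)$ after
$q'+kq\ge1$ steps without leaving $\D_r$. Therefore all orbits starting in $\psi(X)$ stay in $\D_r$.

Finally, let $Z\in Q$ with $\im\Phi(Z)>c$. Then $\Phi(Z)\in\Sigma_0+\mathbb Z$. By Lemma \ref{LPhi}(a), a piece of $F$-orbit in $Q$
leads either from $Z$ to $X$ or from $X$ to $Z$. In both cases Lemma \ref{LFG}(a) shows that the $f$-orbit of $\psi(Z)$ stays in $\D_r$.
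\end{proof}

\subsection{The sectors of $Y$}
Let $z\in Y$. Then $\omega:=-\epsilon/z^q$ lies in the cone $\Gamma:=\{w\ne0:\re w\ge\delta|w|\}$, and
$|\omega|>\epsilon\rho^{-q}=\epsilon r^{-200q}$. Set
$$Z=x+iy:=\frac{iT}{2\pi}\log(1+\omega).$$
The cone $\Gamma$ is convex, contains the positive reals and is invariant under $w\mapsto1/w$. Hence
$\log(1+\omega)=\int_0^1(s+1/\omega)^{-1}ds$ lies in $\Gamma$, that is,
$$y\ge\delta|Z|.$$
Since $\epsilon<1$, the binomial theorem gives, for large $n$,
$$(1+\sigma)^{160}\le1+\epsilon(1+r^{-q})^{160}\le1+\delta\epsilon r^{-200q}\le1+\re\omega\le|1+\omega| .$$
Taking logarithms, we obtain
$$y\ge\frac{160}{2\pi}\,T\log(1+\sigma)>12R.$$
These two bounds on $y$ give $y-m|x|\ge y/2>6R$, so $Z\in V_{5R}$. By \eqref{EPhi} they also give
$$\im\Phi(Z)\ge y-6R-o(y)\ge y/3>4R>c$$
for large $n$, uniformly in $z\in Y$. By construction $\psi(Z)^q=-\epsilon/\omega=z^q$, so $z=\psi(Z)$ for a suitable branch $\psi$.
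Lemma \ref{Lorb} now shows that the orbit of $z$ stays in $\D_r$.
This proves Proposition \ref{P}, and with it Theorem \ref{TM}.\qed

\end{document}
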